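\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SL}{SL}
\def\mfa{\mathfrak{a}}
\def\mfc{\mathfrak{c}}
\def\mfd{\mathfrak{d}}
\def\mfg{\mathfrak{g}}
\def\mfh{\mathfrak{h}}
\def\mfk{\mathfrak{k}}
\def\mfl{\mathfrak{l}}
\def\mfn{\mathfrak{n}}
\def\mfq{\mathfrak{q}}
\def\mfr{\mathfrak{r}}
\def\mfs{\mathfrak{s}}
\def\mfu{\mathfrak{u}}
\def\mfw{\mathfrak{w}}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbf{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[G.O. Structures on $\R^n$: a Short Proof]
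{A Short Proof of the Structure Theorem for Geodesic Orbit Metrics on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete Riemannian manifold has the geodesic orbit property if each of its geodesics is traced out by a one-parameter group of isometries. Gordon and Nikonorov showed that such a manifold, if diffeomorphic to $\R^n$, fibers over a symmetric space of noncompact type with nilmanifold fibers and has a simply-transitive solvable group of isometries. We give a short proof of their theorem that assumes only classical Lie theory and Riemannian geometry.

\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C22, 53C30, 53C35.

\vspace{2mm}\noindent Key words and phrases: geodesic orbit manifolds, Killing fields, nilmanifolds, Riemannian submersions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{geodesic orbit manifold}, or \emph{G.O. manifold}, is a connected complete Riemannian manifold in which each geodesic is an orbit of some one-parameter group of isometries. Any two of its points are joined by a geodesic, so it is homogeneous. General accounts of these manifolds can be found in \cite{KV} and \cite{BN}.

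The purpose of this note is to simplify the proof of the following theorem of C.~Gordon and Yu.~Nikonorov \cite[Theorem~1.1]{GN}. By a \emph{nilmanifold} we mean a simply-connected nilpotent Lie group with a left-invariant metric. Either $P$ or $N$ may reduce to a point.

\begin{theorem}\label{thm.main}
If a G.O. manifold $(M,g)$ is diffeomorphic to $\R^n$, then:
\begin{enumerate}
\item There is a Riemannian submersion $\pi:M\to P$ onto a Riemannian symmetric space of noncompact type. Its fibers are totally geodesic, and each is isometric to a G.O. nilmanifold $N$ of step size at most two.
\item For this group $N$ and an Iwasawa subgroup $S$ of a semisimple Lie group, the solvable group $S\times N$ acts simply transitively on $M$ by isometries.
\end{enumerate}
\end{theorem}

Let $G$ be the identity component of the isometry group. We begin with the map $\pi$, which exists for every homogeneous Riemannian manifold, and prove that the nilradical $N$ of $G$ is transitive on its fibers. There are two points in the argument.
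\begin{itemize}
\item On a G.O. manifold, a $G$-invariant vector field is Killing and so belongs to the center of the Lie algebra of $G$. It follows that $N$ and the commutator subgroup of the stabilizer of a fiber together act transitively on that fiber.
\item This commutator subgroup is contained in the product of $N$ and a compact group. The compact group fixes a point, because the fiber is contractible. Hence $N$ alone is transitive.
\end{itemize}
With this in hand, the metric descends to $P$ without computation, and $S$ is obtained by lifting a group that acts simply transitively on $P$.

We next compare this with earlier work. The systematic study of G.O. manifolds began with O.~Kowalski and L.~Vanhecke \cite{KV}, who expressed the G.O. property as an algebraic condition on a reductive decomposition. Gordon \cite{Gor96} proved that G.O. nilmanifolds have step size at most two. The proof of Theorem~\ref{thm.main} in \cite{GN} uses both results. It also constructs an action of an enlarged group $G\times F$, with $F$ acting by right translations, and chooses a Levi factor compatible with a maximal compactly embedded subalgebra. From these it derives the group $S\times N$, and afterwards the submersion, for which an orthogonality argument is needed. M.~Xu, S.~Deng and Z.~Yan \cite{XDY} gave a second proof of the fibration, valid for Finsler metrics and based on submersions and totally geodesic submanifolds. It too uses the algebraic criterion and the enlarged group.

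The proof below does without the enlarged group, the compatible Levi factor, the algebraic criterion and the orthogonality argument. It quotes no result about G.O. manifolds. We do use several known properties of such manifolds, including the two-step theorem; each is proved here and attributed where it appears.

Section~\ref{sec.back} collects the classical facts that we need. Section~\ref{sec.main} treats general G.O. manifolds and then proves Theorem~\ref{thm.main}.

\section{Background on Lie groups and homogeneous spaces}\label{sec.back}

\begin{notation}\label{nota}
Let $(M,g)$ be a connected homogeneous Riemannian manifold. We write $G$ for the identity component of the \emph{full} isometry group, $H$ for the compact isotropy subgroup at a point $o$, and $N$ for the nilradical of $G$, that is, its largest connected nilpotent normal subgroup. Fraktur letters denote Lie algebras, and $C(\mfg)$ is the center of $\mfg$. Note that $C(\mfg)\subset\mfn$.

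Since $M$ is complete, $\mfg$ can be identified with the space of all Killing fields on $M$. (The identification reverses the sign of the bracket, which will not matter.) For $X,Y\in\mfg$, put
$$\la X,Y\ra=g\bigl(X(o),Y(o)\bigr).$$
This form is positive semidefinite with kernel $\mfh$. The symbol $\perp$ always refers to it.
\end{notation}

We use the following textbook results. See \cite{HN} for (A) and (B), \cite[Chapter~XV]{Hoch} for (C), and \cite[Chapter~VI]{Hel} for (D).

\begin{itemize}
\item[(A)] (Levi.) If $\mfr$ is the radical of $\mfg$, then $\mfg=(\mfu\oplus\mfc)\ltimes\mfr$, where $\mfu$ is a direct sum of noncompact simple Lie algebras and $\mfc$ is compact semisimple. Moreover, $[\mfg,\mfr]\subset\mfn$.

\item[(B)] (Weyl.) A connected Lie group with compact semisimple Lie algebra is compact.

\item[(C)] (Cartan, Iwasawa, Malcev.) A connected Lie group $Q$ has a compact subgroup $Q_c$ such that $Q/Q_c$ is diffeomorphic to a Euclidean space and every compact subgroup of $Q$ is conjugate to a subgroup of $Q_c$.

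\item[(D)] (Cartan, Iwasawa.) Let $U$ be the adjoint group of a Lie algebra $\mfu$ as in (A), and let $K$ be a maximal compact subgroup. Every $U$-invariant metric makes $U/K$ a symmetric space of noncompact type. There is an Iwasawa decomposition $\mfu=\mfk+\mfs$, and the connected subgroup $\overline S$ of $U$ with Lie algebra $\mfs$ is solvable, is diffeomorphic to a Euclidean space, and acts simply transitively on $U/K$. It is called an \emph{Iwasawa subgroup}.
\end{itemize}

The next two lemmas are also standard.

\begin{lemma}\label{lem.conj}
Let $Q$ be a connected Lie group and $H$ a compact subgroup with $Q/H$ contractible. Then every compact subgroup of $Q$ is conjugate in $Q$ to a subgroup of $H$.
\end{lemma}

\begin{proof}
In (C) we may take $Q_c\supset H$. The bundle $Q/H\to Q/Q_c$ has contractible base and so is trivial. Its fiber $Q_c/H$ is therefore a contractible closed manifold, that is, a point.
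\end{proof}

\begin{lemma}\label{lem.free}
$N$ acts freely on $M$. In particular, $\la\cdot,\cdot\ra$ is positive definite on $\mfn$.
\end{lemma}

\begin{proof}
Suppose that $a\in N$ fixes a point. Then $\Ad(a)$ is unipotent and lies in a compact group, so it is the identity. Thus $a$ commutes with the transitive group $G$ and fixes every point.
\end{proof}

\section{The main result}\label{sec.main}

From now on $(M,g)$ is a G.O. manifold, and we keep Notation~\ref{nota}. Orbits of one-parameter isometry groups have constant speed. So for each geodesic $\gamma$ there is a one-parameter subgroup $(a_t)$ of $G$ with
\begin{equation}\label{eq.go}
\gamma(t)=a_t\gamma(0),\qquad \dot\gamma(t)=(a_t)_*\dot\gamma(0).
\end{equation}

\subsection{Structural results}

In this subsection there is no assumption on the topology of $M$. We apply \eqref{eq.go} first to invariant vector fields and then to invariant foliations.

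\begin{prop}\label{prop.key}
Let $Q$ be a closed connected subgroup of $G$ containing $H$. Then
$$\mfq\subset[\mfq,\mfq]+\mfh+C(\mfg).$$
\end{prop}

\begin{proof}
Since $H$ is compact, $\mfq=[\mfq,\mfq]\oplus\mfw$ for some $\Ad(H)$-invariant subspace $\mfw$. The connected group $Q$ acts trivially on $\mfq/[\mfq,\mfq]$, so $\Ad(H)$ fixes each $W\in\mfw$. Hence $H$ fixes $W(o)$, and this vector extends to a $G$-invariant vector field $Z$ on $M$.

By \eqref{eq.go}, $g(Z,\dot\gamma)$ is constant along every geodesic $\gamma$. Differentiating, we get $g(\nabla_vZ,v)=0$ for all $v\in TM$. Thus $Z$ is a Killing field, that is, $Z\in\mfg$. Being $G$-invariant, it lies in $C(\mfg)$. As $W-Z$ vanishes at $o$, we have $W\in\mfh+C(\mfg)$.
\end{proof}

\begin{remark}
That invariant fields are Killing is a geometric form of \cite[Lemma~3.2]{GN}. Proposition~\ref{prop.key} takes the place of the construction of $G\times F$ in \cite[Section~2]{GN}. For $Q=G$ it shows, together with (A), that $N$ and a Levi factor generate a transitive group; compare \cite[Theorem~3.1]{GN}. The choice of the full connected isometry group matters here, as Examples~4 and~5 of \cite{Nik} show.
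\end{remark}

The following lemma is known; see \cite[Lemma~3.3]{GN}, \cite{AN} and \cite[Section~3]{Nik}.

\begin{lemma}\label{lem.normal}
Let $\mfa$ be an ideal of $\mfg$ and $A$ the corresponding connected subgroup.
\begin{enumerate}
\item The orbits of $A$ are totally geodesic and are G.O. manifolds.
\item $\la[Y,X],X\ra=0$ for all $X\in\mfa$ and $Y\in\mfa^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $A$ is normal, its orbits are the leaves of a $G$-invariant foliation. By \eqref{eq.go}, a geodesic $\gamma(t)=a_tx$ that is tangent to the foliation at $x$ is tangent to it everywhere, and so stays in $Ax$. Thus $Ax$ is totally geodesic. Moreover $a_t(Ax)=A\gamma(t)=Ax$, so $\gamma$ is an orbit of a one-parameter group of isometries of $Ax$.

(2) Since $X$ and $Y$ are Killing fields,
$$g(\nabla_YX-\nabla_XY,\,X)=g(\nabla_YX,X)=-g(\nabla_XX,Y).$$
By (1), $\nabla_XX$ is tangent to the orbit $Ao$, while $Y(o)$ is normal to it. So the right side vanishes at $o$.
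\end{proof}

Part (1) of the next proposition is Gordon's two-step theorem \cite[Theorem~2.2]{Gor96}, stated for the nilradical, and the idea of its proof is hers. Part (2) is what we need of \cite[Proposition~3.1]{GN}. It rests on the same skew-symmetry as the proof given there, but requires no choice or conjugation of Levi factors.

\begin{prop}\label{prop.nil}\hfill
\begin{enumerate}
\item $N$ has step size at most two.
\item Every noncompact simple subalgebra of $\mfg$ commutes with $\mfn$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall from Lemma~\ref{lem.free} that $\la\cdot,\cdot\ra$ is an inner product on $\mfn$.

(1) Let $\mfn^1=\mfn$ and $\mfn^{i+1}=[\mfn,\mfn^i]$. These are ideals of $\mfg$. If $Y\in\mfn$ is orthogonal to $\mfn^2$, then $\ad(Y)|_{\mfn^2}$ is skew-symmetric by Lemma~\ref{lem.normal}(2). It is also nilpotent, so it vanishes. Hence $\mfn^3=[\mfn^2,\mfn^2]\subset\mfn^4$, and nilpotency forces $\mfn^3=0$.

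(2) For $Y\in\mfg$ put $\rho(Y)=\ad(Y)|_{\mfn}$, and let $\mfd=\rho(\mfg)\cap\mathfrak{so}(\mfn)$. Since $\mfg=\mfn^\perp+\mfn$, Lemma~\ref{lem.normal}(2) gives $\rho(\mfg)=\mfd+\rho(\mfn)$. Thus $\rho(\mfg)/\rho(\mfn)$ is a quotient of $\mfd$ and is a compact Lie algebra. A noncompact simple subalgebra $\mfu_0$ of $\mfg$ must have zero image in it, so $\rho(\mfu_0)\subset\rho(\mfn)$. As $\rho(\mfn)$ is nilpotent and $\mfu_0$ is simple, $\rho(\mfu_0)=0$.
\end{proof}

\subsection{G.O. manifolds diffeomorphic to $\R^n$}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\emph{The map $\pi$.} Take any decomposition $\mfg=(\mfu\oplus\mfc)\ltimes\mfr$ as in (A). The adjoint action of $G$ on $\mfg/(\mfc+\mfr)\cong\mfu$ is a homomorphism $\varphi$ of $G$ onto the adjoint group $U$ of $\mfu$. Choose a maximal compact subgroup $K$ of $U$ containing $\varphi(H)$, and define
$$\pi:M\to P:=U/K,\qquad \pi(ao)=\varphi(a)K.$$
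This is the homogeneous bundle $G/H\to G/Q$, where $Q=\varphi^{-1}(K)$ has Lie algebra
$$\mfq=\mfk+\mfc+\mfr.$$
By (D), $P$ is contractible, so $Q$ is connected and the bundle is trivial. Since $M$ is contractible, so is the fiber $Q/H$.

\smallskip
\emph{The fibers.} The subalgebra $\mfl=[\mfk,\mfk]\oplus\mfc$ of $\mfq$ is compact semisimple, and (A) gives $[\mfq,\mfq]\subset\mfl+\mfn$. By (B) and Lemma~\ref{lem.conj}, there is $a\in Q$ with $\Ad(a)\mfl\subset\mfh$. Since $\Ad(a)$ preserves both $[\mfq,\mfq]$ and $\mfn$, we obtain
$$[\mfq,\mfq]\subset\mfh+\mfn.$$
As $C(\mfg)\subset\mfn$, Proposition~\ref{prop.key} now yields $\mfq=\mfh+\mfn$. Thus $Q=NH$, and the fiber through any point $bo$, $b\in G$, is $bQo=bNo=Nbo$. In other words,
\begin{equation}\label{eq.fibers}
\text{the fibers of $\pi$ are the orbits of $N$.}
\end{equation}
The fibers are mutually isometric, since $G$ permutes them transitively. Lemma~\ref{lem.free} identifies the contractible fiber $No$ with the group $N$, carrying a left-invariant metric; in particular, $N$ is simply-connected. By Lemma~\ref{lem.normal}(1) and Proposition~\ref{prop.nil}(1), the fibers are totally geodesic G.O. nilmanifolds of step size at most two.

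\smallskip
\emph{The metric on $P$.} For $x\in M$, the map $\pi_*$ carries the inner product on $(\ker\pi_{*x})^\perp\subset T_xM$ to an inner product on $T_{\pi(x)}P$. By \eqref{eq.fibers}, any two points of a fiber are related by an isometry $a\in N$, and $\pi\circ a=\pi$. So this inner product depends only on $\pi(x)$. The resulting metric on $P$ is $U$-invariant because $\pi$ is equivariant, and hence it is symmetric of noncompact type by (D). By construction, $\pi$ is a Riemannian submersion. This proves~(1).

\smallskip
\emph{The group $S\times N$.} Let $\mfs\subset\mfu$ and $\overline S\subset U$ be as in (D), and let $S$ be the connected subgroup of $G$ with Lie algebra $\mfs$. Then $\varphi:S\to\overline S$ is a covering of a simply-connected group, hence an isomorphism. So $S$ is an Iwasawa group acting simply transitively on $P$. By Proposition~\ref{prop.nil}(2) it commutes with $N$, and therefore $(s,a)\cdot x=sax$ defines an isometric action of $S\times N$ on $M$.

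Let $x\in M$. The equation $sao=x$ forces $\varphi(s)\pi(o)=\pi(x)$, which has exactly one solution $s\in S$. For this $s$, the point $s^{-1}x$ lies in the fiber through $o$. By \eqref{eq.fibers} and Lemma~\ref{lem.free}, it equals $ao$ for exactly one $a\in N$. The action is thus simply transitive, which proves~(2).
\end{proof}

\begin{remark}
The two theorems that \cite{GN} summarizes as Theorem~\ref{thm.main} follow at once. The three cases of \cite[Theorem~3.3]{GN} are those in which $N$ is a point, $P$ is a point, or neither is. For \cite[Theorem~3.2]{GN}, pull $g$ back to a left-invariant metric on $S\times N$ by the orbit map, and recall that a simply-connected solvable Lie group is diffeomorphic to a Euclidean space. It follows that, for a simply-connected G.O. manifold, the following are equivalent: being diffeomorphic to $\R^n$, being isometric to such a group $S\times N$, and having a simply-transitive solvable group of isometries.
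\end{remark}

\begin{remark}
The role of $C(\mfg)$ in Proposition~\ref{prop.key} can be seen in the example discussed in \cite{GN}, the universal cover of $\SL(2,\R)$ with a naturally reductive left-invariant metric. There $\mfg=\mathfrak{sl}(2,\R)\oplus\R$ and $P$ is a hyperbolic plane. The algebra $\mfq=\mathfrak{so}(2)\oplus\R$ is abelian, and $\mfh$ is a diagonal line in it. Thus $\mfk=\mathfrak{so}(2)$ is not contained in $\mfh$, and the fibers of $\pi$ are the flow lines of the invariant field that spans $C(\mfg)=\mfn$.
\end{remark}

\end{document}
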